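\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\Pot}{\mathcal{P}ot}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\UU}{\mathcal{U}}

\begin{document}
\title{Counting even elliptic finite-gap potentials by residues.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X=\C/\Lambda$ be an elliptic curve with half-periods $\omega_0,\dots,\omega_3$. For $(\alpha,d)\in\N^4\times\N$, let $\Pot_X(\alpha,d)$ be the set of finite-gap potentials
$$u(x)=\sum_{i=0}^3\alpha_i(\alpha_i+1)\wp(x-\omega_i)+2\sum_{l=1}^d\big(\wp(x-\rho_l)+\wp(x+\rho_l)\big)$$
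in which the $2d$ points $\pm\rho_l$ are distinct. A.~Treibich proved that $\#\Pot_X(\alpha,2)\leq 27$ for every $\alpha$, with equality for generic $X$. We give a short proof, uniform in $\alpha$, which uses no spectral data. One intersection number on $X\times X$ gives $27$ potentials counted with multiplicity. Two applications of Cauchy's theorem then show that all multiplicities are $1$ for generic $X$. This second step is valid for any $d$. As a complement we recover the bounds on the genus of the spectral curves.
\end{abstract}

\section{Introduction}

In this note we reprove a counting theorem for even elliptic finite-gap potentials. A function $u(x)$ is a finite-gap potential if $L:=\partial_x^2-u$ commutes with a differential operator of odd order. Let $X=\C/\Lambda$ be an elliptic curve with half-periods $\omega_0=0,\omega_1,\omega_2,\omega_3$. Fix $\alpha\in\N^4$ and put $a_i:=2\alpha_i+1$. To any $\rho\in X^d$ such that the $2d$ points $\pm\rho_l$ are distinct, we attach
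\begin{equation}\label{u}
u(x)=\sum_{i=0}^3\alpha_i(\alpha_i+1)\wp(x-\omega_i)+2\sum_{l=1}^d\big(\wp(x-\rho_l)+\wp(x+\rho_l)\big).
\end{equation}
The classical criterion (cf.\ \cite{DG}, \cite{GW2}, \cite{GUW}) says that $u$ is finite-gap if and only if $\rho$ solves the Duistermaat--Gr\"unbaum system
\begin{equation}\tag{D-G}
F_l:=\sum_{i=0}^3a_i^2\,\wp'(\rho_l-\omega_i)+8\sum_{k\neq l}\big(\wp'(\rho_l-\rho_k)+\wp'(\rho_l+\rho_k)\big)=0,\quad 1\leq l\leq d.
\end{equation}
The set of these potentials is denoted $\Pot_X(\alpha,d)$. A \emph{solution} of (D-G) will always have the points $\pm\rho_l$ distinct. It is \emph{simple} if the matrix $J:=(\partial F_l/\partial\rho_k)$ is invertible there. Rescaling $\Lambda$ changes none of these notions, so we regard $X$, with its labelled half-periods, as a point of the Legendre line $\mathfrak X:=\mathbb P^1\setminus\{0,1,\infty\}$.

Elliptic finite-gap potentials go back to Ince \cite{I}, and the equations on their poles to Airault, McKean and Moser \cite{AMM}. The family $d=0$ was studied by Treibich and Verdier \cite{TV} (see also \cite{GW1}), and the family $d=1$ by Treibich \cite{T1}. Smirnov \cite{S} and Takemura \cite{Ta3} studied the associated Fuchsian equations. For $d=2$, the main theorem of \cite{T2} (Theorem 5.12, with Proposition 5.3) reads as follows.

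\medskip
\noindent\emph{For any $\alpha\in\N^4$ and any $X$ we have $\#\Pot_X(\alpha,2)\leq27$, with equality for generic $X$.}
\medskip

The upper bound comes from B\'ezout's theorem. The difficulty is to show that there are $27$ \emph{distinct} potentials. Treibich constructs their spectral data, which correspond to rational curves on a rational surface. He shows that these curves are nodal for generic $X$, by means of a weak del Pezzo surface and a case-by-case study of conics and cubics. He then counts them with Pl\"ucker's formulas and adds up suitable theta-characteristics. Recently Chou, Wang and Wu \cite{CWW} showed, by deforming the equations, that the number of potentials counted with multiplicity is $27$ for every $X$. For the number of distinct potentials they refer to \cite{T2}.

We work with (D-G) throughout, and prove directly that its solutions are simple for generic $X$. There are three steps.
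\begin{enumerate}
\item The kernel of $J$ is a space of odd elliptic functions.
\item If a solution varies holomorphically with $X$, the Lenard recursion operator acts on this kernel. An eigenvector gives a value $E$ for which all solutions of $L\psi=E\psi$ are doubly periodic up to sign.
\item No such value $E$ can persist while $X$ varies.
\end{enumerate}
The tools are classical. The Lenard operator and the third-order equation for products of eigenfunctions are reviewed in \cite{GW3}, and the Laurent expansions at the poles are those of \cite{AMM} and \cite{DG}. Differentiating with respect to the modulus and integrating around a period parallelogram is the bilinear-relation argument familiar from Rauch's variational formulas and from Whitham theory. We have not seen these tools applied to the simplicity of the solutions of (D-G).

The paper is organized as follows. Section \S2 counts the solutions with multiplicity when $d=2$. The result is that of \cite{CWW}, and the proof is Treibich's B\'ezout argument, moved to $X\times X$ where it becomes an equality. Section \S3 proves generic simplicity for any $d$. Section \S4 deduces the theorem, and closes with a complement on spectral curves which the theorem does not need. No result of \cite{T2} or \cite{CWW} is used.

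\section{The (D-G) system on the surface $X\times X$.}

\begin{prop}\label{count}
For $d=2$, any $X$ and any $\alpha$, the system \textup{(D-G)} has exactly $216=8\cdot27$ solutions, counted with multiplicity.
\end{prop}
\textbf{Proof.}
For $l=1,2$, the function $F_l$ on $X\times X$ has polar divisor $3D_l$, where
$$D_l:=\sum_{i=0}^3\{\rho_l=\omega_i\}+\Delta_++\Delta_-,\qquad \Delta_\pm:=\{\rho_1=\pm\rho_2\}.$$
Let $Z_l$ be its divisor of zeros. The solutions of (D-G) are the points of $Z_1\cap Z_2$ outside $D_1\cup D_2$. We have $\Delta_\pm^2=0$ and $\Delta_+.\Delta_-=4$, and $\Delta_\pm$ meets each horizontal or vertical fiber once. Hence
$$Z_1.Z_2=9\,D_1.D_2=9\,(16+8+8+8)=360.$$

At a point of $D_l$ other than the four points $(\omega_i,\omega_i)$, exactly one term of $F_l$ has a pole, so that point is not on $Z_l$. Near $(\omega_i,\omega_i)$, write $\rho=(\omega_i+s,\omega_i+t)$. Then $Z_1$ has local equation $-\frac12s^3(s^2-t^2)^3F_1=0$. Since $\wp'(z)=-2z^{-3}+O(z)$, its lowest-order term is
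$$f(s,t)=a_i^2(s^2-t^2)^3+16s^4(s^2+3t^2),$$
and that of $Z_2$ is $f(t,s)$. Now $f(s,t)+f(t,s)=16(s^2+t^2)^3$, while $f(s,\pm\sqrt{-1}\,s)=8(a_i^2-4)s^6\neq0$ because $a_i$ is odd. So the two tangent cones have no common line, and $Z_1,Z_2$ meet at $(\omega_i,\omega_i)$ with multiplicity $36$.

A common component of $Z_1$ and $Z_2$ would project onto one of the two factors. It would therefore meet $D_1\cup D_2$, necessarily at some $(\omega_i,\omega_i)$, and the tangent cones forbid this. Thus $Z_1\cap Z_2$ is finite, and $360-4\cdot36=216$ intersections lie outside $D_1\cup D_2$. $\blacksquare$

\section{The solutions are simple for generic $X\in\mathfrak X$.}

Here $d\geq1$ is arbitrary, $\rho$ is a solution of (D-G), and $u$ is given by (\ref{u}). We call \emph{marked points} the points $p\in\C$ above the $\omega_i$ and the $\pm\rho_l$. We put $m_p:=\alpha_i$ in the first case and $m_p:=1$ in the second, and we use the local coordinate $z:=x-p$.

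At $\rho_l$, write $u=2z^{-2}+u_0+u_1z+u_2z^2+\cdots$. The duplication formula $\sum_i\wp'(x-\omega_i)=8\wp'(2x)$ gives $4u_1=F_l$. So (D-G) says that $u_1=0$ at each $\rho_l$, hence by parity at each $-\rho_l$. At a half-period, $u$ is even in $z$. In both cases Frobenius' method shows that the solutions of $L\psi=E\psi$, for any $E\in\C$, have no logarithm. They are meromorphic on $\C$, and their germs at $p$ belong to
$$W_p:=z^{-m_p}\,\C\{z^2\}\oplus z^{m_p+1}\,\C\{z^2\}.$$
Note that \emph{a product of two elements of $W_p$ has no residue}.

\begin{defi}\hspace*{2mm}
\begin{enumerate}
\item A number $E$ is a \emph{scalar value} of $u$ if, for each $\lambda\in\Lambda$, the translation by $\lambda$ acts on $\ker(L-E)$ as $\pm\mathrm{Id}$.
\item A \emph{family} is a solution $\rho(\tau)$ of \textup{(D-G)} for the lattice $\mathbb Z+\tau\mathbb Z$, holomorphic in $\tau$ on a disc of the upper half-plane. A dot denotes $\partial/\partial\tau$ at fixed $x$.
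\end{enumerate}
\end{defi}

We will use Cauchy's theorem on a period parallelogram in the following form. If $\Phi$ is meromorphic on $\C$, has period $1$ and has no residues, then for generic $x_0$
\begin{equation}\label{cauchy}
\int_{x_0}^{x_0+1}\big(\Phi(x+\tau)-\Phi(x)\big)\,dx=0.
\end{equation}

\begin{lem}\label{scalar}
Along a family, no holomorphic function $E(\tau)$ is a scalar value for all $\tau$.
\end{lem}
\textbf{Proof.}
Suppose that $E(\tau)$ is one. Shrink the disc, and define a basis $\psi_1,\psi_2$ of $\ker(L-E)$ by constant initial conditions at an unmarked point, with $\psi_1\psi_2'-\psi_1'\psi_2=1$. This basis is holomorphic in $\tau$. Put
$$\Phi:=\psi_1\dot\psi_2-\dot\psi_1\psi_2.$$
We have $\psi_j(x+1)=\pm\psi_j(x)$ and $\psi_j(x+\tau)=\pm\psi_j(x)$, with signs independent of $j$ and $\tau$. Differentiating, we get $\dot\psi_j(x+1)=\pm\dot\psi_j(x)$ and $\dot\psi_j(x+\tau)=\pm(\dot\psi_j-\psi_j')(x)$. Hence
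$$\Phi(x+1)=\Phi(x),\qquad\Phi(x+\tau)=\Phi(x)-1.$$
At a marked point $p(\tau)$, the function $\chi_j:=\dot\psi_j+\dot p\,\psi_j'$ is the derivative of $\psi_j$ at fixed $z$, so it belongs to $W_p$. Therefore $\Phi=\psi_1\chi_2-\chi_1\psi_2-\dot p$ is meromorphic and has no residue. This contradicts (\ref{cauchy}). $\blacksquare$

\begin{defi}
Let $\mathcal B$ be the $d$-dimensional space of odd elliptic functions
$$B(x)=\sum_{l=1}^d\beta_l\big(\wp(x-\rho_l)-\wp(x+\rho_l)\big),\qquad\beta\in\C^d.$$
At $\rho_l$ we write $B=\beta_lz^{-2}+b_0+b_1z+b_2z^2+\cdots$. We let $\RR B\in\mathcal B$ be the element with coefficients $-(u_0\beta_l+b_0)$, and we put
$$K:=\{B\in\mathcal B,\ \Res_{\rho_l}(u'B)=0\text{ for all }l\}.$$
Finally, $\LL$ denotes the skew-adjoint Lenard operator $\LL B:=B'''-4uB'-2u'B$.
\end{defi}

\begin{lem}\label{lenard}\hspace*{2mm}
\begin{enumerate}
\item The map $\beta\mapsto B$ identifies $\ker J$ with $K$.
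\item For any $B\in K$, the function $\kappa:=\LL B-4(\RR B)'$ is constant, and $\RR B\in K$.
\item If $\rho$ is a member of a family, then $\kappa=0$.
\end{enumerate}
\end{lem}
\textbf{Proof.}
\begin{enumerate}
\item Move $\rho$ with velocity $\beta$. The variation of $u$ is $-2B'$ at fixed $x$, hence $\beta_lu'-2B'$ at fixed $z=x-\rho_l$. Taking the coefficient of $z$ and using $4u_1=F_l$, we get
$$\tfrac14(J\beta)_l=2u_2\beta_l-4b_2=\Res_{\rho_l}(u'B).$$

\item The elliptic function $\LL B$ is even. It is holomorphic at each half-period: there $B$ is odd in $z$, and the double poles of $4uB'$ and $2u'B$ cancel. At $\rho_l$, using $u_1=0$, we find for any $B\in\mathcal B$
\begin{equation}\label{polar}
\LL B=8(u_0\beta_l+b_0)\,z^{-3}+2\Res_{\rho_l}(u'B)\,z^{-1}+O(1).
\end{equation}
So for $B\in K$ the elliptic function $\kappa$ has no pole, and is constant. Again using $u_1=0$, we have $u''-3u^2=-6u_0u+\mathrm{const}-6u_3z+O(z^3)$, whose derivative is
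$$\LL u=-6u_0u'-6u_3+O(z^2).$$
Since $u$, $B$ and $u'B$ have no residue at $\rho_l$, integration by parts gives
$$4\Res_{\rho_l}(u'\,\RR B)=-\Res_{\rho_l}(u\,\LL B)=\Res_{\rho_l}(B\,\LL u)=0.$$

\item Put $\Phi:=\dot uB$. It has period $1$. Differentiating $u(x+\tau)=u(x)$ gives $\Phi(x+\tau)-\Phi(x)=-u'B$.

At a marked point $p(\tau)$, write $\dot u=v-\dot p\,u'$, where $v$ is the derivative of $u$ at fixed $z$. The polar part of $u$ is constant, so $v$ is holomorphic. At $\pm\rho_l$ it has no linear term, because $u_1=0$ for all $\tau$. Hence $vB$ has no residue. Neither has $u'B$: at $\pm\rho_l$ because $B\in K$, and at a half-period because it is even in $z$.

So (\ref{cauchy}) applies to $\Phi$, and $\int u'B\,dx=0$ on $[x_0,x_0+1]$. Integrating $\kappa$ on the same segment, we obtain
$$\kappa=\int\LL B\,dx=2\int u'B\,dx=0.\quad\blacksquare$$
\end{enumerate}

\begin{prop}\label{family}
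Along a family, $\det J$ does not vanish identically.
\end{prop}
\textbf{Proof.}
Otherwise $K\neq0$ for all $\tau$. By Lemma \ref{lenard}, $\RR$ is an endomorphism of $K$. Both $J$ and $\RR$ are holomorphic in $\tau$. So on a smaller disc $K$ has constant dimension, and $\RR|_K$ has an eigenvalue $E(\tau)$ holomorphic in $\tau$. An eigenvector $B$ satisfies
$$\LL B=4EB'.$$

The reflection $\sigma:x\mapsto-x$ acts on $\ker(L-E)$ and reverses Wronskians. So this space has a basis $\psi_+,\psi_-$ with $\psi_+$ even and $\psi_-$ odd. The products $\psi_+^2,\psi_+\psi_-,\psi_-^2$ form a basis of solutions of the third-order equation above. Since $B$ is odd, it is a non-zero multiple of $\psi_+\psi_-$.

Let $T$ be the translation by a period, acting on $\ker(L-E)$. It fixes $\psi_+\psi_-$ and has determinant $1$, so $T\psi_\pm=c^{\pm1}\psi_\pm$ for some $c$. In particular $T$ commutes with $\sigma$. But $\sigma T\sigma=T^{-1}$, so $c=\pm1$. Thus $E(\tau)$ is a scalar value for all $\tau$, contrary to Lemma \ref{scalar}. $\blacksquare$

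\begin{theo}\label{simple}
Fix $\alpha$ and $d$. For all but finitely many $X\in\mathfrak X$, every solution of \textup{(D-G)} is simple.
\end{theo}
\textbf{Proof.}
By the addition formula for $\wp$, the pairs $(X,\rho)$ with $\rho$ a non-simple solution form an algebraic variety over $\mathfrak X$. If its image in $\mathfrak X$ were infinite, one of its components would dominate $\mathfrak X$. By generic smoothness, that component would have a holomorphic section over some disc. Lifting the disc to the upper half-plane, we would get a family with $\det J\equiv0$, contrary to Proposition \ref{family}. $\blacksquare$

\section{On the $27$ potentials and their spectral curves.}

\begin{theo}[Treibich]\label{main}
Let $\alpha\in\N^4$. Then $\#\Pot_X(\alpha,2)\leq27$ for every $X\in\mathfrak X$, with equality for all but finitely many $X$.
\end{theo}
\textbf{Proof.}
A potential determines the set $\{\pm\rho_1,\pm\rho_2\}$. So it comes from exactly $8$ solutions of (D-G), related by sign changes and by the exchange of $\rho_1$ and $\rho_2$. By Proposition \ref{count} there are at most $216$ solutions, and exactly $216$ when all are simple. By Theorem \ref{simple} this is the case for all but finitely many $X$. $\blacksquare$

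\begin{remark}
The variety in the proof of Theorem \ref{simple} is defined over $\mathbb Q$, so the exceptional points of $\mathfrak X$ are algebraic. If $j(X)$ is transcendental, then $\#\Pot_X(\alpha,2)=27$ for all $\alpha$ at once.
\end{remark}

Treibich's construction also yields the genus of the spectral curves (\cite{T2}, Corollary 5.13). We now recover it from the simplicity of the solutions, using spaces of doubly periodic functions as Takemura did for $d=0$ (cf.\ \cite{Ta1}, \cite{Ta2}).

Let $2g+1$ be the least odd order of an operator commuting with $L$. By Burchnall--Chaundy theory (cf.\ \cite{GW3}), there is a monic such operator $P$ of order $2g+1$, whose coefficients are differential polynomials in $u$, with $P^2=Q(L)$ for a polynomial $Q$ of degree $2g+1$. The spectral curve $y^2=Q(E)$ has arithmetic genus $g$. Being the unique monic square root of $Q(L)$, the operator $P$ commutes with the translations by $\Lambda$ and anticommutes with $\sigma$.

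\begin{defi}
For $\nu\in\N^4$, put $\nu^{(1)}:=\sum_k\nu_k$ and $\nu^{(2)}:=\sum_k\nu_k^2$. The vectors $\epsilon\in\{\pm1\}^4$ with $\epsilon.a\equiv0\bmod4$ form four mutually orthogonal pairs $\pm\epsilon^0,\dots,\pm\epsilon^3$. We choose the signs so that $\mu_k:=\frac14\epsilon^k.a\geq0$, and we put $g_\alpha:=\frac12(\mu^{(1)}-1)$.
\end{defi}

Up to the order of its coordinates, $\mu$ is the vector attached to $\alpha$ in \cite{TV} and \cite{T2}. With $S:=\sum_i\alpha_i$, the number $2g_\alpha$ equals $\max(2\max\alpha_i,\,S-2\min\alpha_i)$ for even $S$, and $\max(2\max\alpha_i,\,S+1)$ for odd $S$.

\begin{prop}\label{genus}
Let $u\in\Pot_X(\alpha,d)$ come from a simple solution. There is $\gamma\in\N^4$ with the following properties.
\begin{enumerate}
\item The roots of $Q$, counted with multiplicity, fall into four groups of sizes $\nu_k:=\mu_k+2\gamma_k$, according to the character $\Lambda\to\{\pm1\}$ of the corresponding eigenfunction. In particular $g=g_\alpha+\gamma^{(1)}$.
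\item We have $\mu.\gamma+\gamma^{(2)}\leq d$.
\end{enumerate}
\end{prop}
\textbf{Proof.}
Let $\VV$ be the space of $2\Lambda$-periodic meromorphic functions which are holomorphic off the marked points and belong to $W_p$ at each marked point $p$. The four reflections $x\mapsto2\omega_i-x$ act on $\VV$ as commuting involutions with product $1$. Hence $\VV=\bigoplus\VV_\epsilon$, over $\epsilon=\pm\epsilon^k$, where the elements of $\VV_\epsilon$ belong to $z^{n_i}\C\{z^2\}$ at $\omega_i$, with $n_i:=\frac12(1+\epsilon_ia_i)$. The four pairs $\pm\epsilon^k$ correspond to the four characters $\Lambda\to\{\pm1\}$. We put $\gamma_k:=\dim\VV_{\epsilon^k}$.

\smallskip
\emph{Step 1: $\dim\VV_{-\epsilon^k}=\mu_k+\gamma_k$.}
Let $\UU_\epsilon$ be the space of functions
$$f=q(\wp)\prod_{j=1}^3\big(\wp-\wp(\omega_j)\big)^{n_j/2}\prod_{l=1}^d\big(\wp-\wp(\rho_l)\big)^{-1},\qquad \deg q<d-\tfrac14\epsilon.a,$$
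with $q$ a polynomial, and write $f=f_{-1}z^{-1}+f_0+\cdots$ at $\rho_l$. Then $\VV_\epsilon\subset\UU_\epsilon$ is cut out by the $d$ conditions $f_0=0$.

By Hermite interpolation, the map $f\mapsto(f_{-1},f_0)_l\in\C^{2d}$ is injective on $\UU_{\epsilon^k}$, with rank $\max(0,d-\mu_k)$, and has rank $\min(2d,d+\mu_k)$ on $\UU_{-\epsilon^k}$. For $f\in\UU_{\epsilon^k}$ and $h\in\UU_{-\epsilon^k}$, the product $fh$ is odd, elliptic and holomorphic at the half-periods. The residue theorem gives $\sum_l(f_{-1}h_0+f_0h_{-1})=0$. The two images have complementary dimensions, so each is the annihilator of the other for this pairing.

The linear relations among the $d$ conditions $h_0=0$ on $\UU_{-\epsilon^k}$ therefore correspond to the elements of $\VV_{\epsilon^k}$. Hence $\dim\VV_{-\epsilon^k}=(d+\mu_k)-(d-\gamma_k)$.

\smallskip
\emph{Step 2: $\VV\subset\ker P$.}
Each $W_p$ is stable under $L$. A germ outside $W_p$ is congruent, modulo $W_p$, to one whose order lies in neither $-m_p+2\N$ nor $m_p+1+2\N$, and each application of $L$ lowers such an order by exactly $2$. So $W_p$ is the set of germs $f$ for which the $L^nf$ have poles of bounded order. It follows that $P$ preserves $W_p$, and maps $\VV_\epsilon$ to $\VV_{-\epsilon}$.

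Suppose that $f\in\VV_\epsilon$ and $h\in\VV_{-\epsilon}$ were eigenfunctions of $L$ with the same eigenvalue $E$. Then $B:=fh$ would be a non-zero element of $\mathcal B$ with $\LL B=4EB'$. By (\ref{polar}) it would belong to $K$, which is zero. So $L$ has disjoint spectra on $\VV_\epsilon$ and $\VV_{-\epsilon}$. Since $P$ commutes with $L$, it vanishes on $\VV$.

\smallskip
\emph{Step 3: $\ker P\subset\VV$.}
The space $\ker P$ lies in $\ker Q(L)$, which is spanned by eigenfunctions of $L$ and their derivatives in $E$. So its elements are meromorphic and belong to each $W_p$.

The eigenspaces of $L$ on $\ker P$ are lines. Otherwise $P=P_1(L-E)$ for some $E$, and $P_1$ would commute with $L$ and have order $2g-1$. So $\ker P$ is a cyclic $\C[L]$-module, and the characteristic polynomial of $L$ on it is $Q$. The reflection $\sigma$ and any translation $T$ by a period act on it as polynomials in $L$, hence commute. From $\sigma T\sigma=T^{-1}$ we get $T^2=1$. Thus $\ker P=\VV$, and 1 follows from Step 1.

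\smallskip
\emph{Step 4: proof of 2.}
Let $w$ be the Wronskian of a basis of $\bigoplus_k\VV_{\epsilon^k}$, a space of dimension $N=\gamma^{(1)}$. It is elliptic up to sign, so its orders on $X$ add up to $0$. At any point we may choose a basis with distinct orders, and the order of $w$ is their sum minus $\binom N2$.

At $\pm\rho_l$ these orders lie in $\{-1,1,2,3,\dots\}$, so $w$ has order at least $-1$. At $\omega_i$, put $\delta_i:=\sum_k\gamma_k\epsilon^k_i$. Then $\frac12(N\pm\delta_i)$ of the orders lie in $\frac12(1\pm a_i)+2\N$, so $w$ has order at least $\frac12(a_i\delta_i+\delta_i^2)$. It has no other poles. Since the $\epsilon^k$ are orthogonal,
$$0\geq-2d+\tfrac12\sum_i(a_i\delta_i+\delta_i^2)=2\big(\mu.\gamma+\gamma^{(2)}-d\big).\quad\blacksquare$$

\begin{cor}
For all but finitely many $X$, each of the $27$ potentials in $\Pot_X(\alpha,2)$ has a spectral curve of arithmetic genus $g=g_\alpha+\gamma^{(2)}$, with $\mu.\gamma+\gamma^{(2)}\leq2$. In particular $g_\alpha\leq g\leq g_\alpha+2$, and $g=g_\alpha$ whenever $\min\mu_k\geq2$.
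\end{cor}
\textbf{Proof.}
Apply Theorem \ref{simple} and Proposition \ref{genus}. The inequality forces $\gamma\in\{0,1\}^4$, so $\gamma^{(1)}=\gamma^{(2)}\leq2$. It forces $\gamma=0$ when $\min\mu_k\geq2$. $\blacksquare$

\begin{remark}
The number of hyperelliptic tangential covers of each type, and the list of their theta-characteristics, are the means by which \cite{T2} reaches Theorem \ref{main}. They are not needed here, and we do not reprove them. For $d\geq3$, Theorem \ref{simple} reduces the calculation of $\#\Pot_X(\alpha,d)$ for generic $X$ to a count with multiplicities, which we have not carried out.
\end{remark}

\end{document}
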